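\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\MeV}{\,\mathrm{MeV}}
\newcommand{\TeV}{\,\mathrm{TeV}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The Light Sgoldstino beyond the Grossman--Nir Bound:\\
An Irreducible Kaon Signal and Its Consequence for the Muon $(g-2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which pairs of branching ratios $\B_L=\mathrm{Br}(K_L\to\pi^0S)$ and $\B_+=\mathrm{Br}(K^+\to\pi^+S)$ a light scalar sgoldstino $S$ can produce when the flavor-violating soft terms are arbitrary. In existing sgoldstino analyses the two decays share one amplitude, so they obey the Grossman--Nir bound, and a tiny off-diagonal soft term can remove both. We show that neither property holds. The gluon coupling of $S$ and the Standard Model weak interaction generate a $\Delta I=3/2$ amplitude, which at leading chiral order is fixed by the measured $K^+\to\pi^+\pi^0$ rate. The attainable region is $|\sqrt{\B_L}-\sqrt{\B_*}|\le\sqrt{4.1\,\B_+}$, with a calculable $\B_*\propto(M_3/F)^2$. For a long-lived sgoldstino below 100 MeV, with $M_3=2$ TeV and small Higgs mixing, KOTO and NA62 then require $\sqrt F\gtrsim9$ TeV for any flavor structure. Between 9 and 12 TeV, every flavor choice allowed by NA62 violates the Grossman--Nir bound. If the CKM phase is the only phase, the limit rises to about 36 TeV, up to one hadronic parameter. In both cases the scalar contributes at most about $10^{-11}$ to the muon $(g-2)$ for soft terms of comparable size.
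\end{abstract}

\section{Introduction}

The Standard Model (SM) does not explain the smallness of the weak scale, and supersymmetry remains a leading candidate for doing so. With the superpartners pushed to the TeV range by the LHC, the most accessible new states may belong to the sector that breaks supersymmetry. If the breaking scale $\sqrt F$ is low, the scalar partner $S$ of the goldstino can be lighter than the kaon. Its couplings are ratios of soft masses to $F$, so rare decays measure $F$ itself~\cite{BFZ,Gorbunov,GR}.

Liu, Li, Li and Zhu~\cite{LLLZ} proposed that a sgoldstino with $m_S\simeq90\MeV$ and $\sqrt F\simeq3.5\TeV$ accounts for both the muon $(g-2)$ deviation and the $K_L\to\pi^0\nu\bar\nu$ candidates reported by KOTO in 2019. The data have since changed. The 2025 theory review finds~\cite{WP25}
\begin{equation}
\Delta a_\mu=a_\mu^{\rm exp}-a_\mu^{\rm SM}=(38\pm63)\times10^{-11}.
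\label{eq:amu}
\end{equation}
The KOTO candidates turned out to be compatible with background~\cite{KOTO20}, and a later run gave, at 90\% C.L.~\cite{KOTO24},
\begin{equation}
\mathrm{Br}(K_L\to\pi^0\nu\bar\nu)<2.2\times10^{-9},\qquad
\mathrm{Br}(K_L\to\pi^0X)\big|_{m_X=135\MeV}<1.6\times10^{-9}.
\label{eq:koto}
\end{equation}
For an invisible $X$ below 110 MeV, the NA62 limits on $\mathrm{Br}(K^+\to\pi^+X)$ are $(3\text{--}6)\times10^{-11}$ or better~\cite{NA62a,NA62b}. The useful question is therefore the general one: what are the largest and the smallest signals that a sgoldstino can give?

The usual upper limit is the Grossman--Nir (GN) bound $\B_L\lesssim4.3\,\B_+$~\cite{GN}. Ref.~\cite{LLLZ} respects it, and hides the charged mode with a mass near $m_\pi$ and a finite lifetime, following Refs.~\cite{FHK,KOPST}. True violations have been obtained with additional light states~\cite{ZZZ,GPT}. He, Ma, Tandean and Valencia~\cite{HMTV} obtained them by adding $\Delta I=3/2$ four-quark operators with free coefficients.

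No lower limit valid for all flavor structures is known to us. The chiral amplitude for a scalar coupled to gluons goes back to Leutwyler and Shifman~\cite{LS}. It was extended to general scalars by Delaunay, Kitahara, Soreq and Zupan~\cite{DKSZ}, and applied to the sgoldstino by Demidov~\cite{Demidov}. These treatments are built on the octet weak Lagrangian, while Refs.~\cite{LLLZ,KK} use short-distance $s\to dS$ transitions. In the sgoldstino analyses~\cite{LLLZ,Demidov,KK} both modes come from a common amplitude. A suitable flavor-violating coupling cancels it, and the $K\to\pi S$ limits on $F$ then disappear.

In this paper we show that the cancellation cannot be complete. The missing ingredient is the 27-plet weak operator of the SM, which has been studied for axion-like particles in Ref.~\cite{CGNW}. For a scalar it leads to a sum rule that is free of ultraviolet-sensitive loops and of unknown octet matrix elements. In Sec.~\ref{sec:amp} we derive the sum rule and the sharp two-sided replacement of the GN bound. Sec.~\ref{sec:signal} gives the signals and constraints, and Sec.~\ref{sec:con} concludes.

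\section{Sgoldstino interactions and their implication for kaon decays}
\label{sec:amp}

The operators that generate the soft terms also couple $S$ to the SM. At $\mu_0=2\TeV$ we write~\cite{Gorbunov,Demidov}
\begin{equation}
-\mathcal L=\frac{S}{\sqrt2F}\Big[\frac{M_3}{2}G^a_{\mu\nu}G^{a\mu\nu}+\frac{M_\gamma}{2}F_{\mu\nu}F^{\mu\nu}
+\sum_\psi A_\psi m_\psi\bar\psi\psi
+\big(\tilde m^2_{12}\,\bar d_Ls_R+\tilde m^2_{21}\,\bar s_Ld_R+{\rm h.c.}\big)\Big].
\label{eq:L}
\end{equation}
Here $M_3$, $M_\gamma$ and $A_\psi$ are real and equal the soft parameters at tree level. Superpartner thresholds are absorbed into them. The entries $\tilde m^2_{12}$ and $\tilde m^2_{21}$ are arbitrary complex numbers. We also allow mixing with the Higgs boson~\cite{AD}, through $v\to v+\theta S$ with $v=246\GeV$.

We work to first order in $1/F$ and in $G_F$, at leading order in chiral perturbation theory, with isospin-symmetric meson masses and $m_S<2m_\pi$. Four-quark operators from superpartner loops are suppressed relative to those of the SM by $\alpha_s^2/(G_Fm_{\tilde q}^2)\sim10^{-4}$ times mixing angles, and are omitted.

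\paragraph{Matching to three-flavor QCD.}
We use the background-field argument of Refs.~\cite{SVZ,LS}. A constant $S$ shifts the three-flavor scale $\Lambda$, the quark masses, and the renormalization-group invariant coefficient $\hat C$ of the $(27_L,1_R)$ weak operator. Define
\begin{equation}
k_\Lambda=\frac{d\ln\Lambda}{dS},\qquad k_q=\frac{d\ln m_q}{dS},\qquad
k_W=\frac{d\ln\hat C}{dS},\qquad \xi=k_\Lambda+\frac{k_W}{2}.
\end{equation}
Eq.~(\ref{eq:L}) multiplies $1/\alpha_s(\mu_0)$ by $1+\sqrt2M_3S/F$. It also gives $k_q=A_q/(\sqrt2F)+\theta/v$, up to a running effect that is the same for $u$, $d$ and $s$. One-loop running through the heavy-quark thresholds reads
\begin{equation}
\frac{2\pi}{\alpha_s(\mu_0)}=7\ln\mu_0+\frac23\ln(m_cm_bm_t)-9\ln\Lambda .
\label{eq:run}
\end{equation}
The 27-plet has no QCD penguin contraction and renormalizes multiplicatively~\cite{BBL}:
\begin{equation}
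\hat C\propto G_F\,\alpha_s(m_W)^{6/23}\,\alpha_s(m_b)^{-12/575}\,\alpha_s(m_c)^{-4/225}.
\end{equation}
The gluon coupling gives $d\ln\alpha_s/dS=9k_\Lambda\alpha_s/2\pi$, so the powers of $\alpha_s$ contribute only $0.03\,k_\Lambda$ to $k_W$. We drop this with the other higher-order terms, which leaves $k_W=-2\theta/v$. Differentiating Eq.~(\ref{eq:run}), we find
\begin{equation}
\xi=-\frac{2\sqrt2\,\pi}{9\alpha_s(\mu_0)}\frac{M_3}{F}
+\frac{2}{27}\frac{A_c+A_b+A_t}{\sqrt2F}-\frac79\frac{\theta}{v}.
\label{eq:xi}
\end{equation}
For $\alpha_s(\mu_0)=0.083$ the first term is $-11.9\,M_3/F$. At this order $\xi$ is the response of $\ln(\Lambda/v)$ to the sgoldstino field.

\paragraph{The chiral Lagrangian.}
Let $U=\exp(i\sqrt2\,\Phi/f)$, with $f=92.2\MeV$, and $L_\mu=iU^\dagger\partial_\mu U$. The meson matrix has entries $\Phi_{12}=\pi^+$, $\Phi_{13}=K^+$, $\Phi_{23}=K^0$ and $\Phi_{11,22}=\pm\pi^0/\sqrt2+\eta/\sqrt6$. Without $S$, the leading Lagrangian is~\cite{CENPP}
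\begin{align}
\mathcal L_\chi={}&\frac{f^2}{4}\mathrm{Tr}\big[\partial_\mu U\partial^\mu U^\dagger+2B_0M_q(U+U^\dagger)\big]\nonumber\\
&+f^4\Big[G_8(L_\mu L^\mu)_{23}+G_{27}\big(L_{\mu23}L^\mu_{11}+\tfrac23L_{\mu21}L^\mu_{13}\big)+{\rm h.c.}\Big].
\label{eq:chi}
\end{align}
We choose $V_{ud}V_{us}^*$ real. Then $G_8$ and $G_{27}$ are real up to negligible phases and have the same sign, which we take to be positive.

The terms with no derivative on $S$ are fixed by the case of constant $S$. Dimensional analysis gives $f\propto\Lambda$, $B_0\propto\Lambda$ and $G_{27}\propto\hat C$. Hence
\begin{equation}
\begin{gathered}
f^2\to f^2(1+2k_\Lambda S),\qquad B_0m_q\to B_0m_q\,[1+(k_\Lambda+k_q)S],\\
f^4G_{27}\to f^4G_{27}\,(1+2k_\Lambda S+2\xi S).
\end{gathered}
\label{eq:scale}
\end{equation}
The octet term scales like the 27-plet, with $\xi$ replaced by a constant $\xi_8$ that we leave unspecified.

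At $O(p^2)$ the only meson operator with a derivative on $S$ is $\partial_\mu S\,L^\mu_{23}$. It has no singlet or 27-plet counterpart, because $L_\mu$ is an octet. The remaining $\Delta S=1$ terms are the weak mass term and the quark bilinears $S\bar ds$ and $S\bar d\gamma_5s$. The $S$-independent part of the weak mass term can be rotated into these bilinears~\cite{Bernard}. The bilinears also contain $\tilde m^2_{12,21}$ and all short-distance penguins. Each of these operators gives a $\Delta I=1/2$ contact amplitude, and we call their sum $h$.

\paragraph{The amplitudes.}
Define
\begin{equation}
\begin{gathered}
w_{8,27}=2f^2G_{8,27},\qquad w_+=w_8+\tfrac23w_{27},\qquad w_0=w_8-w_{27},\\
\Delta=m_K^2-m_\pi^2,\qquad \Sigma=2p_K\!\cdot p_\pi=m_K^2+m_\pi^2-m_S^2 .
\end{gathered}
\end{equation}
Using $\Phi_{22}+\Phi_{33}=-\Phi_{11}$, the quadratic weak terms of Eq.~(\ref{eq:chi}) become
\begin{equation}
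w_+\,\partial_\mu K^+\partial^\mu\pi^--w_0\,\partial_\mu K^0\partial^\mu\Phi_{11}+{\rm h.c.}
\label{eq:mix}
\end{equation}
Let $Q(\partial\Phi)$ be the full kinetic quadratic form, including Eq.~(\ref{eq:mix}). The rescaling $\Phi\to(1-k_\Lambda S)\Phi$ removes the common factor $1+2k_\Lambda S$. After an integration by parts it leaves the term $k_\Lambda(\Box S)\,Q(\Phi)$. In the basis of physical mesons both $Q$ and the mass matrix are diagonal. So neither this term nor a common rescaling of all quark masses can mediate $K\to\pi S$.

Besides $h$, two contributions remain. The first is the vertex obtained by multiplying the octet and 27-plet parts of Eq.~(\ref{eq:mix}) by $2\xi_8S$ and $2\xi S$. The second is the non-universal part of the mass term,
\begin{equation}
-S\big[x_u(\Phi_{11}^2+\pi^+\pi^-+K^+K^-)+x_d(\Phi_{22}^2+\pi^+\pi^-+K^0\bar K^0)\big],
\label{eq:x}
\end{equation}
where $x_q=B_0m_q(k_q-k_s)$.

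To evaluate the second contribution, consider a mixing term $c\,\partial K\partial P$. By the equations of motion, the physical kaon has a $P$ component $-c\,m_K^2/(m_K^2-m_P^2)$, and the physical pion has a kaon component $c\,m_\pi^2/\Delta$. In the charged mode, Eq.~(\ref{eq:x}) therefore gives
\[
w_+\big[(x_u+x_d)m_K^2-x_um_\pi^2\big]/\Delta .
\]
In the neutral mode $c_{\pi^0}=-w_0/\sqrt2$, $c_\eta=-w_0/\sqrt6$ and $m_K^2-m_\eta^2=-\Delta/3$. The physical $K^0$ then has components $\Phi_{11}=0$ and $\Phi_{22}=-w_0m_K^2/\Delta$, and Eq.~(\ref{eq:x}) gives
\[
-w_0x_d\,(2m_K^2-m_\pi^2)/(\sqrt2\,\Delta).
\]
With $\A_+=\A(K^+\to\pi^+S)$ and $\A_0=-\sqrt2\,\A(K^0\to\pi^0S)$, the totals are
\begin{align}
\A_+&=h+\big(w_8\xi_8+\tfrac23w_{27}\xi\big)\Sigma+w_+\Big(x_u+x_d\frac{m_K^2}{\Delta}\Big),\label{eq:Ap}\\
\A_0&=h+\big(w_8\xi_8-w_{27}\xi\big)\Sigma+w_0\Big(x_d+x_d\frac{m_K^2}{\Delta}\Big).\label{eq:A0}
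\end{align}

These expressions pass three checks.
\begin{itemize}
\item For $w_{27}=0$ and $\xi_8=\xi$, Higgs mixing gives $-\frac{7}{18}\gamma_1\Sigma\,\theta/v$ with $\gamma_1=2w_8$. This is the result of Ref.~\cite{LS}. The $M_3$ term likewise agrees with Ref.~\cite{Demidov}, up to the overall sign convention.
\item The quark-mass term of $\A_+$ has the form found in Ref.~\cite{AK}.
\item For a factorized product of charged currents, $G_8=G_{27}$. The weak mixing of the neutral mesons then vanishes, as it must.
\end{itemize}

\paragraph{The sum rule.}
The unknown quantities $h$ and $\xi_8$ cancel in the difference of the amplitudes:
\begin{equation}
\boxed{\;D\equiv\A_+-\A_0=\frac53w_{27}\Big(\xi\,\Sigma+x_d\frac{m_K^2}{\Delta}\Big)+w_+x_u-w_0x_d\;}
\label{eq:D}
\end{equation}
The quantity $D$ is real and does not depend on the flavor-violating soft terms.

Its normalization is measured. Eq.~(\ref{eq:chi}) gives $|\A(K^+\to\pi^+\pi^0)|=\frac53G_{27}f\Delta$~\cite{CENPP}, and the observed rate corresponds to $1.81\times10^{-8}\GeV$. Therefore
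\begin{equation}
\frac53w_{27}=\frac{2f\,|\A(K^+\to\pi^+\pi^0)|}{\Delta}=1.47\times10^{-8},
\end{equation}
where $m_K^2=0.2457\GeV^2$ and $m_\pi^2=0.0188\GeV^2$. The leading-order value $G_8=9.0\times10^{-6}\GeV^{-2}$~\cite{CENPP} gives $w_+=1.59\times10^{-7}$ and $w_0=1.44\times10^{-7}$. With $m_u/m_d=0.46$,
\begin{equation}
D=3.9\times10^{-9}\GeV^2\Big[\Big(1-\frac{m_S^2}{0.2645\GeV^2}\Big)\xi+0.24\,(k_u-k_s)-0.43\,(k_d-k_s)\Big].
\label{eq:Dnum}
\end{equation}

\paragraph{The attainable branching ratios.}
The amplitudes have no absorptive part at this order. Neglecting $\epsilon_K$, we have $K_L=(K^0+\bar K^0)/\sqrt2$, so $\A(K_L\to\pi^0S)=-\re\A_0$. Let $p_{0,+}$ be the decay momenta and $\Gamma_{L,+}$ the total kaon widths. Then
\begin{equation}
\B_L=\frac{p_0\,(\re\A_0)^2}{8\pi m_{K^0}^2\Gamma_L},\qquad
\B_+=\frac{p_+\,|\A_+|^2}{8\pi m_{K^+}^2\Gamma_+}.
\end{equation}
We also define
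\begin{equation}
\B_*=\frac{p_0\,D^2}{8\pi m_{K^0}^2\Gamma_L},\qquad
R=\frac{\Gamma_+\,p_0\,m_{K^+}^2}{\Gamma_L\,p_+\,m_{K^0}^2}\simeq4.13 .
\end{equation}
The sum rule implies $|\A_+|\ge|\re\A_0+D|\ge\big||\re\A_0|-|D|\big|$, that is,
\begin{equation}
\boxed{\;\Big|\sqrt{\B_L}-\sqrt{\B_*}\Big|\le\sqrt{R\,\B_+}\;}
\label{eq:main}
\end{equation}

Conversely, every pair $(\B_L,\B_+)$ satisfying Eq.~(\ref{eq:main}) is attained. The soft terms shift $h$ by an amount of modulus $B_0|\tilde m^2_{12}+\tilde m^{2*}_{21}|/(2\sqrt2F)$ and of arbitrary phase, so $h$ is a free complex number. Choose $\re h$ such that $\re\A_0$ reproduces $\B_L$ and has the sign opposite to $D$. Then $|\re\A_+|=\big||\re\A_0|-|D|\big|$. Finally, $\im h$ raises $\B_+$ to any larger value without changing $\B_L$.

Eq.~(\ref{eq:main}) is thus necessary and sufficient, and the GN bound is its special case $\B_*=0$. When the gluon term dominates $D$ and $m_S\ll m_K$,
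\begin{equation}
\B_*=4.4\times10^{-10}\Big(\frac{\xi}{10^{-4}\GeV^{-1}}\Big)^2
=2.5\times10^{-9}\Big(\frac{M_3}{2\TeV}\Big)^2\Big(\frac{10\TeV}{\sqrt F}\Big)^4 .
\label{eq:Bstar}
\end{equation}

We add some comments on the scope and accuracy of this result.
\begin{itemize}
\item Supersymmetry enters only through the values of $\xi$ and $k_q$. Eqs.~(\ref{eq:D}) and (\ref{eq:main}) apply to any light CP-even scalar with couplings of the type in Eq.~(\ref{eq:L}).

\item Trilinear terms of ordinary size cannot cancel $D$. By Eqs.~(\ref{eq:xi}) and (\ref{eq:Dnum}), they contribute at most $0.76\max_q|A_q|/F$ to the square bracket, against $11.9\,|M_3|/F$ from the gluon. For $|A_q|\le3|M_3|$ this is a correction of at most about 20\%.

\item Higgs mixing can cancel $D$, at $\theta/v\simeq-15\,M_3/F$. There $S$ rescales $\Lambda$ and $v$ together, like a dilaton. This is a second, flavor-conserving tuning. In general the data bound $D$, and our limits on $F$ assume $|\theta|/v\ll15\,|M_3|/F$.

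\item Isospin breaking lets the large octet amplitude leak into $D$. The physical masses split $\Sigma$ between the two modes by $2.6\times10^{-3}\GeV^2$, which changes $D$ by 10\% for $\xi_8\simeq\xi$. Electromagnetic terms are of order $w_8\xi\,(m_{\pi^+}^2-m_{\pi^0}^2)$, or 5\% of $D$.

\item The largest uncertainty is the $O(p^4)$ correction, which we have not computed. It changes the value of $D$ but not the cancellation of $h$, which follows from isospin. If it multiplies $D$ by $r$, the flavor-independent limit on $\sqrt F$ is multiplied by $\sqrt r$. The same $G_{27}$ predicts a kaon bag parameter near $0.33$~\cite{DGH}, compared with the lattice value $0.75$~\cite{FLAG}, so $r\sim2$ is possible. We use the smaller of these two normalizations, although this does not prove $r\ge1$.
\end{itemize}

\section{Signal at KOTO, $(g-2)_\mu$ and Constraints}
\label{sec:signal}

In the mass range considered here the main visible decay is $S\to\gamma\gamma$, with width $M_\gamma^2m_S^3/(32\pi F^2)$. We take $M_\gamma$ to be the low-energy effective coupling. The decay length is
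\begin{equation}
c\tau_S\simeq20\,{\rm m}\,\Big(\frac{10^{-6}\GeV^{-1}}{M_\gamma/F}\Big)^2\Big(\frac{100\MeV}{m_S}\Big)^3 .
\end{equation}
NA62 sees $S$ as missing energy for $\tau_S\gtrsim10$ ns~\cite{NA62b}. For $M_\gamma=300\GeV$ and $\sqrt F\ge9\TeV$, this holds for all masses up to about 70 MeV. The limits below assume that $S$ is long-lived or decays invisibly. For shorter lifetimes, each experimental limit must be divided by the escape probability.

Let $U_L$ and $U_+$ be the upper limits on $\B_L$ and $\B_+$. For $m_S\le100\MeV$ we adopt the reference values $U_L=2.2\times10^{-9}$ and $U_+=6\times10^{-11}$. The former is the weaker of the two numbers in Eq.~(\ref{eq:koto}). At $m_S=135\MeV$ we use $U_L=1.6\times10^{-9}$ and $U_+=9.1\times10^{-10}$, the latter from $\mathrm{Br}(\pi^0\to{\rm inv})<4.4\times10^{-9}$~\cite{NA62c}. Each 90\% C.L.\ limit is imposed separately, with no statistical combination. The results are collected in Table~\ref{tab}, and we now go through them.

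\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|c|c|}\hline
 & & \multicolumn{2}{c|}{Any flavor structure} & \multicolumn{2}{c|}{CKM phase only, $\kappa=0$}\\ \cline{3-6}
$m_S$ (MeV) & $\B_*/\xi^2$ (GeV$^2$) & $|\xi|_{\max}$ (GeV$^{-1}$) & $\sqrt F_{\min}$ (TeV) & $|\xi|_{\max}$ (GeV$^{-1}$) & $\sqrt F_{\min}$ (TeV)\\ \hline
$\to0$ & 0.044 & $3.0\times10^{-4}$ & 8.9 & $1.7\times10^{-5}$ & 37\\
50 & 0.042 & $3.0\times10^{-4}$ & 8.8 & $1.8\times10^{-5}$ & 37\\
100 & 0.038 & $3.2\times10^{-4}$ & 8.6 & $1.9\times10^{-5}$ & 36\\
135 & 0.034 & $5.5\times10^{-4}$ & 6.6 & $7.7\times10^{-5}$ & 18\\ \hline
\end{tabular}
\caption{Leading-order limits from Eqs.~(\ref{eq:floor}) and (\ref{eq:ckm}), for $x_u=x_d=0$. The limits on $\sqrt F$ use $|\xi|=11.9\,M_3/F$ with $M_3=2\TeV$, and scale as $\sqrt{M_3}$.}
\label{tab}
\end{table}

\begin{itemize}
\item \textbf{Arbitrary flavor structure.}\\
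By Eq.~(\ref{eq:main}) and its converse, some choice of flavor-violating soft terms satisfies both experiments if and only if
\begin{equation}
\sqrt{\B_*}\le\sqrt{U_L}+\sqrt{R\,U_+}.
\label{eq:floor}
\end{equation}
For $m_S\le100\MeV$ the right-hand side is $6.3\times10^{-5}$, which gives
\begin{equation}
|M_3|/F\lesssim2.7\times10^{-5}\GeV^{-1}.
\label{eq:lim}
\end{equation}
Both experiments are needed, because either mode alone can be cancelled. The cancellation requires only $|\tilde m^2_{12}+\tilde m^{2*}_{21}|\sim10^{-3}\GeV^2$. For 2 TeV squarks this is a mass insertion below $10^{-9}$, far too small to be seen in kaon mixing.

\item \textbf{A KOTO signal above the GN bound.}\\
If $\B_*>4RU_+\simeq1.0\times10^{-9}$, every point allowed by NA62 satisfies
\[
\B_L\ge\big(\sqrt{\B_*}-\sqrt{RU_+}\big)^2>RU_+\ge R\,\B_+ .
\]
The GN bound is then necessarily violated. For $M_3=2\TeV$ and $m_S\le100\MeV$, this is compatible with Eq.~(\ref{eq:floor}) in the range
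\begin{equation}
9\TeV\lesssim\sqrt F\lesssim12\TeV .
\label{eq:window}
\end{equation}
For example, $\sqrt F=12\TeV$, $m_S=20\MeV$ and $\A_+=0$ give $\B_L=1.2\times10^{-9}$ with no charged signal.

Unlike the mechanism of Ref.~\cite{LLLZ}, this needs no mass near $m_\pi$ and no decay inside NA62. Unlike that of Ref.~\cite{HMTV}, it needs no new four-quark operator. It does need $h$ to cancel the rest of $\A_+$ to 2--4\%. KOTO aims at a single-event sensitivity below $10^{-10}$~\cite{Martellotti}, and a limit $U_L=2\times10^{-10}$ would close the range (\ref{eq:window}).

\item \textbf{CKM phase only.}\\
Suppose that $\A_+$ is a real linear combination of $\lambda_i=V_{id}V_{is}^*$, with $i=u,c,t$. This is the case for the real, flavor-diagonal soft terms of Refs.~\cite{LLLZ,Demidov}. Eliminating $\lambda_c$ by unitarity, we write
\begin{equation}
\A_+=a+b\,e^{i\varphi},\qquad a\equiv w_+\xi\,\Sigma\,(1+\kappa),\qquad
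|\sin\varphi|=\frac{|\im\lambda_t|}{|\lambda_t|}\simeq0.40,
\end{equation}
with $a$ and $b$ real. The coefficient $b$ contains the top and stop loops and their cutoff dependence, and we leave it free. The parameter $\kappa$ collects the weak mass term, the charm penguin, $\xi_8-\xi$ and $x_{u,d}$. It has not been calculated, and $\kappa=0$ corresponds to the usual approximation for the gluon contribution~\cite{Demidov}.

Minimizing $|\A_+|$ over $b$ gives
\begin{equation}
|\A_+|\ge|a\sin\varphi|,\qquad\text{so that}\qquad
|1+\kappa|\,\frac{|M_3|}{F}\lesssim1.6\times10^{-6}\GeV^{-1}
\label{eq:ckm}
\end{equation}
for $m_S\le100\MeV$. This reverses an argument from light Higgs searches, where $\im\lambda_t$ was used to protect the top loop from long-distance cancellations~\cite{CY}. The limit is a factor $2.5$ weaker than the one obtained by setting $b=0$, but it holds for every $b$.

The sum rule also bounds the KOTO signal in this case. Put $\delta=D/a$, which equals $0.093/(1+\kappa)$ for $x_{u,d}=0$. Since $a=\re\A_+-\cot\varphi\,\im\A_+$,
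\[
\re\A_0=(1-\delta)\re\A_++\delta\cot\varphi\,\im\A_+ .
\]
The Cauchy--Schwarz inequality then gives
\begin{equation}
\B_L\le\big[(1-\delta)^2+\delta^2\cot^2\varphi\big]\,R\,\B_+ .
\end{equation}
The bracket is at most one for $0\le\delta\le2\sin^2\varphi$, that is, for $\kappa\gtrsim-0.7$. Unless $\kappa$ is more negative than this, the flavor structure of Ref.~\cite{LLLZ} allows only $\B_L\le2.5\times10^{-10}$ for a long-lived sgoldstino below 100 MeV.

\item \textbf{Muon $(g-2)$.}\\
The muon and photon couplings are $y=m_\mu A_\mu/(\sqrt2F)$ and $g=\sqrt2M_\gamma/F$. The one-loop scalar contribution is at most $3y^2/16\pi^2$. The Barr--Zee contribution has magnitude $m_\mu|yg|\,\ell/4\pi^2$ at leading logarithm~\cite{MMPP}, where $\ell=\ln(\sqrt F/m_\mu)\lesssim12$ near the limit on $F$. Both fall as $F$ grows, so Eq.~(\ref{eq:lim}) implies
\begin{equation}
|\Delta a_\mu^S|\lesssim2.5\times10^{-12}\,\frac{|A_\mu M_\gamma|}{M_3^2}+8\times10^{-14}\,\frac{A_\mu^2}{M_3^2}.
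\end{equation}
Terms of order $g^2$ carry a further factor $\alpha/\pi$ and are negligible for $|M_\gamma|\le|M_3|$. If also $|A_\mu|\le3|M_3|$, the total is below $10^{-11}$, which is sixty times smaller than the error in Eq.~(\ref{eq:amu}). No choice of quark flavor violation changes this. Slepton loops are a separate contribution, independent of $F$.

\item \textbf{The benchmarks of Ref.~\cite{LLLZ}.}\\
The kaon amplitude used there omits the gluon coupling. For $M_3=2\TeV$, the first benchmark ($m_S=93\MeV$, $\sqrt F=3485\GeV$) has $\B_*=1.5\times10^{-7}$. The gluon term alone, with $h=0$ and $\xi_8=\xi$, gives $\B_L\simeq1.4\times10^{-5}$. This is ten times the measured $K_L\to\pi^0\gamma\gamma$ branching ratio~\cite{KTeV}. For the second benchmark both numbers are about twice as large. These points therefore need a cancellation that was not part of their construction. Their decay lengths are a few centimeters, so Table~\ref{tab} does not apply to them directly.

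\item \textbf{Other constraints.}\\
The ATLAS monojet search limits the coefficient of a light pseudoscalar coupled to $G\tilde G$ to about $8\times10^{-6}\GeV^{-1}$~\cite{ATLAS}. Identifying this coefficient with $M_3/(2\sqrt2F)$ gives $M_3/F\lesssim2.3\times10^{-5}\GeV^{-1}$. Eq.~(\ref{eq:lim}) is thus comparable to the collider limit, but not stronger at present. It does not rely on the effective operator at TeV momentum transfer. Eq.~(\ref{eq:ckm}) is about fifteen times stronger than the collider limit for $\kappa=0$.

Beam-dump and astrophysical limits depend on $M_\gamma$, on possible invisible decays and on the pseudoscalar sgoldstino. They can only add to our exclusions. We have not shown that the range (\ref{eq:window}) survives them in a complete model.
\end{itemize}

\section{Conclusion}
\label{sec:con}

A sgoldstino couples to gluons because the gluino is massive. We have shown that this coupling, acting together with the SM 27-plet, fixes the difference between the charged and neutral $K\to\pi S$ amplitudes independently of all flavor-violating soft terms. At leading chiral order the result is Eq.~(\ref{eq:main}), which describes all attainable pairs of branching ratios and contains the GN bound as a limit.

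The two kaon modes therefore cannot both be removed by flavor tuning. For a long-lived sgoldstino below 100 MeV, with $M_3=2\TeV$ and small Higgs mixing, this gives $\sqrt F\gtrsim9\TeV$ for any flavor structure. With the CKM phase as the only phase, the limit is $\sqrt F\gtrsim36\,|1+\kappa|^{1/2}\TeV$. Just above the first limit, the sgoldstino gives a KOTO signal beyond the GN bound, while its effect on the muon $(g-2)$ is negligible. A calculation of the $\Delta I=3/2$ amplitude $D$ beyond leading order would remove the main uncertainty in the flavor-independent limit.

\begin{thebibliography}{99}
\bibitem{BFZ} A.~Brignole, F.~Feruglio and F.~Zwirner, Nucl.\ Phys.\ B 501 (1997) 332.
\bibitem{Gorbunov} D.~S.~Gorbunov, Nucl.\ Phys.\ B 602 (2001) 213.
\bibitem{GR} D.~S.~Gorbunov and V.~A.~Rubakov, Phys.\ Rev.\ D 64 (2001) 054008.
\bibitem{LLLZ} X.~Liu, Y.~Li, T.~Li and B.~Zhu, arXiv:2006.08869.
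\bibitem{WP25} R.~Aliberti et al., arXiv:2505.21476.
\bibitem{KOTO20} KOTO Collaboration, Phys.\ Rev.\ Lett.\ 126 (2021) 121801.
\bibitem{KOTO24} KOTO Collaboration, Phys.\ Rev.\ Lett.\ 134 (2025) 081802, arXiv:2411.11237.
\bibitem{NA62a} NA62 Collaboration, JHEP 06 (2021) 093, arXiv:2103.15389; the limits are summarized in arXiv:2208.01144.
\bibitem{NA62b} NA62 Collaboration, arXiv:2507.17286.
\bibitem{GN} Y.~Grossman and Y.~Nir, Phys.\ Lett.\ B 398 (1997) 163.
\bibitem{FHK} K.~Fuyuto, W.-S.~Hou and M.~Kohda, Phys.\ Rev.\ Lett.\ 114 (2015) 171802.
\bibitem{KOPST} T.~Kitahara, T.~Okui, G.~Perez, Y.~Soreq and K.~Tobioka, Phys.\ Rev.\ Lett.\ 124 (2020) 071801.
\bibitem{ZZZ} R.~Ziegler, J.~Zupan and R.~Zwicky, arXiv:2005.00451.
\bibitem{GPT} S.~Gori, G.~Perez and K.~Tobioka, arXiv:2005.05170.
\bibitem{HMTV} X.-G.~He, X.-D.~Ma, J.~Tandean and G.~Valencia, arXiv:2005.02942; JHEP 04 (2020) 057.
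\bibitem{LS} H.~Leutwyler and M.~A.~Shifman, Nucl.\ Phys.\ B 343 (1990) 369.
\bibitem{DKSZ} C.~Delaunay, T.~Kitahara, Y.~Soreq and J.~Zupan, arXiv:2501.16477.
\bibitem{Demidov} S.~V.~Demidov, arXiv:2503.18112.
\bibitem{KK} D.~Kalashnikov and E.~Karkaryan, arXiv:2607.29656.
\bibitem{CGNW} C.~Cornella, A.~M.~Galda, M.~Neubert and D.~Wyler, arXiv:2308.16903.
\bibitem{AD} K.~O.~Astapov and S.~V.~Demidov, JHEP 01 (2015) 136.
\bibitem{SVZ} M.~A.~Shifman, A.~I.~Vainshtein and V.~I.~Zakharov, Phys.\ Lett.\ B 78 (1978) 443.
\bibitem{BBL} G.~Buchalla, A.~J.~Buras and M.~E.~Lautenbacher, Rev.\ Mod.\ Phys.\ 68 (1996) 1125.
\bibitem{CENPP} V.~Cirigliano, G.~Ecker, H.~Neufeld, A.~Pich and J.~Portol\'es, Rev.\ Mod.\ Phys.\ 84 (2012) 399.
\bibitem{Bernard} C.~Bernard, T.~Draper, A.~Soni, H.~D.~Politzer and M.~B.~Wise, Phys.\ Rev.\ D 32 (1985) 2343.
\bibitem{AK} N.~P.~Avis Kozar, C.~Cappiello, M.~D.~Diamond and A.~C.~Vincent, arXiv:2611.35101.
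\bibitem{DGH} J.~F.~Donoghue, E.~Golowich and B.~R.~Holstein, Phys.\ Lett.\ B 119 (1982) 412.
\bibitem{FLAG} Flavour Lattice Averaging Group, arXiv:2411.04268.
\bibitem{NA62c} NA62 Collaboration, JHEP 02 (2021) 201, arXiv:2010.07644.
\bibitem{Martellotti} S.~Martellotti, arXiv:2611.08514.
\bibitem{CY} H.-Y.~Cheng and H.-L.~Yu, Phys.\ Rev.\ D 40 (1989) 2980.
\bibitem{MMPP} W.~J.~Marciano, A.~Masiero, P.~Paradisi and M.~Passera, Phys.\ Rev.\ D 94 (2016) 115033.
\bibitem{KTeV} KTeV Collaboration, Phys.\ Rev.\ D 77 (2008) 112004.
\bibitem{ATLAS} ATLAS Collaboration, Phys.\ Rev.\ D 103 (2021) 112006.
\end{thebibliography}

\end{document}
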